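# Identifiability of bursty stochastic gene regulatory networks from the stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-cell experiments usually measure each cell once, so they give the joint distribution of expression levels and no trajectories. We prove that, for bursty gene regulatory networks, this distribution determines the network. The result covers the piecewise deterministic model and, once the system size exceeds an explicit threshold, the Markov chain model. The regulation functions are arbitrary continuous functions between two positive constants, feedback loops of any length are allowed, and no kinetic parameter is assumed known. Autoregulation is allowed in a separable form, and an example shows that some such restriction is necessary. For networks of $d$ genes with bounded in-degree and edges of a minimal strength, $O(\log d)$ cells suffice to recover the directed graph. The proof combines an exact formula for the tail exponents of the stationary distribution with a family of test functions that localize the bursts.

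## 1. Introduction

Many genes are expressed in short random bursts whose sizes are close to exponentially distributed [1, 2]. A network of such genes is modeled by a generalized density-dependent Markov chain (GDDMC) for the copy numbers, or by a piecewise deterministic Markov process (PDMP) for the concentrations. Chen and Jia [3] proved that the first model converges to the second. They also proved exponential ergodicity of the limit under a dissipative condition, and Gaillard and Herbach [4] have since obtained further quantitative ergodicity results. These theorems lead from the network to its stationary distribution.

Experiments pose the opposite problem. Flow cytometry and single-cell sequencing give independent samples from a distribution, and one wants to know which gene regulates which, and how. Inference methods have been built on bursty models for this purpose [5, 6]. They raise a basic question: *does the stationary distribution determine the network?* For one gene it does, because the stationary density has an explicit formula that can be inverted [2, 7]. For $d\ge2$ genes there is no such formula in general, and stationarity is one equation for $d$ unknown functions.

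For other models the answer is often negative. A snapshot does not determine the drift of a general diffusion [8]. For linear Gaussian dynamics with known diagonal noise and a known graph, global identifiability fails as soon as two genes regulate each other [9]. The positive results known to us are of the following kinds.

- Generic identifiability holds for linear drift with non-Gaussian noise [10].
- There are algebraic criteria for parametric reaction networks in the linear noise approximation [11].
- Static acyclic models are identifiable under additive noise [12], and heavy tails reveal the causal order in linear ones [13].
- Balance relations can test or fit the production rate of one component when its inputs are specified in advance [14, 15].

We know of no earlier nonparametric identifiability theorem for bursty networks with feedback.

In this paper we prove such a theorem. The stationary distribution determines the mean burst size of every gene, and its burst frequency per lifetime as a function of the whole state. It therefore determines the direction, sign and shape of every regulation. No genericity assumption, intervention or time series is needed. The regulation of one gene is already determined by the joint law of that gene and its regulators, whatever the rest of the network does.

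The mechanism is as follows. A very high level of gene $i$ is built by a cluster of bursts just before the observation, during which the other genes are almost frozen. The polynomial correction to the exponential tail of gene $i$ therefore records its burst frequency at the current state of its regulators. Strong repression obscures this record, since the repressor may have been low during the cluster and may have burst afterwards. We remove this effect with signed test functions that exploit the lack of memory of the burst size, and we recover the regulation function layer by layer from the origin.

We also show that the number of cells needed to recover a sparse graph is logarithmic in the number of genes. Further consequences are a test for direct regulation from two genes alone, the identification of ratios of degradation rates, and a linear estimator with the parametric rate.

The results have three limitations. Burst sizes are exponential or geometric, and burst frequencies are bounded above and below. Autoregulation must be separable for the full network to be determined. Finally, the constant in the logarithmic sample bound comes from compactness and is not explicit.

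Section 2 defines the models, and Section 3 states four theorems. Sections 4 and 5 contain the applications. Sections 6 to 8 contain the proofs.

## 2. Model

We treat both models at once. Let $\mathbb S=\mathbb R_+$ for the PDMP and $\mathbb S=\mathbb N=\{0,1,\dots\}$ for the GDDMC. Topological notions refer to the relative topology of $\mathbb S^d$, so continuity and smoothness requirements are void for the GDDMC. We write $x_{-i}$ for $x$ without its $i$th coordinate.

A *network* of $d$ genes consists of numbers $r_j,\lambda_j>0$ and Borel functions $k_j$ on $\mathbb S^d$ such that
$$0<k_-\le k_j\le k_+<\infty,\qquad 1\le j\le d .$$
Gene $j$ decays at rate $r_j$, bursts at rate $r_jk_j(x)$, and has mean burst size $1/\lambda_j$. The generator is
$$\mathcal Af=\sum_{j=1}^d r_j\,(D_jf+k_jJ_jf).$$
For the PDMP,
$$D_jf=-x_j\partial_jf,\qquad J_jf(x)=\int_0^\infty[f(x+ue_j)-f(x)]\,\lambda_je^{-\lambda_ju}\,du .$$
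For the GDDMC, with $p_j=1/(1+\lambda_j)$,
$$D_jf(x)=x_j[f(x-e_j)-f(x)],\qquad J_jf(x)=\sum_{u\ge0}[f(x+ue_j)-f(x)]\,p_j^u(1-p_j).$$
These are the models of [3, Section 5] with exponential or geometric bursts, the chain being written in copy numbers.

Let $\mathcal D$ be the set of bounded $C^1$ functions $f$ for which every $D_jf$ is bounded. We call a probability measure $\pi$ a *stationary distribution* if
$$\int\mathcal Af\,d\pi=0,\qquad f\in\mathcal D. \tag{2.1}$$
Every invariant law of the process satisfies (2.1) by Dynkin's formula. It suffices to check (2.1) for compactly supported $f$, as one sees by inserting cutoffs $\chi(x/R)$ and using dominated convergence. Our results hold for every stationary distribution, so uniqueness is not needed. We write $X=(X_1,\dots,X_d)$ for a random vector with law $\pi$.

**Definition 2.1.** Gene $i$ *saturates* with exponent $\gamma\in(0,1]$ if there are a continuous function $\kappa_i$ on $\mathbb S^{d-1}$ and a constant $C$ such that
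$$|k_i(x)-\kappa_i(x_{-i})|\le C(1+x_i)^{-\gamma},\qquad x\in\mathbb S^d. \tag{2.2}$$
A gene $j\ne i$ is a *regulator* of $i$ if $\kappa_i$ depends on $x_j$.

If $k_i$ is continuous and does not depend on $x_i$, then (2.2) holds with $\kappa_i=k_i$ and $\gamma=1$.

**Definition 2.2.** Fix strictly increasing, locally Lipschitz functions $\Psi_i:\mathbb R\to\mathbb R$. A network has *separable autoregulation* with exponent $\gamma$ if, for every $i$,
$$k_i(x)=\Psi_i\big(a_i(x_i)+b_i(x_{-i})\big),$$
where $a_i,b_i$ are bounded and continuous and $a_i(u)=O(u^{-\gamma})$ as $u\to\infty$.

In this case every gene saturates, with $\kappa_i=\Psi_i(b_i)$. The choice $\Psi_i=\exp$ gives multiplicative autoregulation, and $\Psi_i(u)=u$ gives additive autoregulation. Either choice includes all networks with continuous rates and no autoregulation.

Finally, put $\mathbf e_\theta(u)=e^{\theta u}$ for the PDMP and $\mathbf e_\theta(u)=(1+\theta)^u$ for the GDDMC. In both models, for $\mathbf e_\theta=\mathbf e_\theta(x_i)$ and $0<\theta<\lambda_i$,
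$$D_i\mathbf e_\theta=-\theta\,\partial_\theta\mathbf e_\theta,\qquad J_i\mathbf e_\theta=\frac{\theta}{\lambda_i-\theta}\,\mathbf e_\theta . \tag{2.3}$$

## 3. Results

Let $\ell(y',y)$ be the least number of jumps that lead from $y'$ to $y$ in zero time. It is a sum over coordinates. A coordinate contributes $0$ if $y'_j=y_j$ and $1$ if $y'_j<y_j$. If $y'_j>y_j$, it contributes $y'_j-y_j$ for the GDDMC and $\infty$ for the PDMP. For a saturating gene $i$, define
$$\alpha_i(y)=\sup_{y'\in\mathbb S^{d-1}}\big[\kappa_i(y')-\ell(y',y)\big]. \tag{3.1}$$

**Theorem 3.1.** Suppose that gene $i$ saturates. Then $\alpha_i$ is continuous, and for every nonempty bounded open set $B\subset\mathbb S^{d-1}$,
$$\lim_{\theta\uparrow\lambda_i}\frac{\log\mathbb E[\mathbf e_\theta(X_i);\,X_{-i}\in B]}{\log\big(1/(\lambda_i-\theta)\big)}=\sup_B\alpha_i .$$

*Proof.* See Section 6.

The formula does not involve the rates of the other genes. If $\kappa_i$ oscillates by less than one, then $\alpha_i=\kappa_i$, and the theorem is an inversion formula. Under strong repression $\alpha_i$ can be strictly larger than $\kappa_i$, and the tail exponents alone lose information. The next theorem shows that the distribution itself does not.

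For the GDDMC we need the quantity
$$\omega(\kappa)=\sup\{|\kappa(y)-\kappa(y')|:\ |y-y'|_\infty\le1\}.$$

**Theorem 3.2.** Consider two networks, possibly of different sizes, that have a set $T$ of genes in common, and let $i\in T$. Suppose that in both networks gene $i$ saturates with exponent $\gamma$ and all its regulators lie in $T$. For the GDDMC, suppose also that $\omega(\kappa_i)<\gamma$ in at least one of the networks. If stationary distributions of the two networks have the same marginal on $T$, then
$$\lambda_j=\lambda_j'\quad(j\in T),\qquad\kappa_i=\kappa_i' .$$

*Proof.* See Section 7.

In the scaling of [3], $\kappa_i(n)=\tilde\kappa_i(n/V)$, where $V$ is the system size and $\tilde\kappa_i$ is Lipschitz. If $L$ is its Lipschitz constant for the maximum norm, the condition on $\omega$ holds as soon as $V>L/\gamma$.

The following is our main result.

**Theorem 3.3.** Consider two networks of $d$ genes with separable autoregulation, with the same functions $\Psi_i$ and exponent $\gamma$. For the GDDMC, suppose that one of them satisfies $\omega(\kappa_i)<\gamma$ for all $i$. If the two networks have a common stationary distribution, then
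$$\lambda_i=\lambda_i'\quad\text{and}\quad k_i=k_i',\qquad1\le i\le d .$$

*Proof.* See Section 7.

The degradation rates of the two networks are not assumed equal. If they are known, the stationary distribution determines the generator. Corollary 4.2 treats the case where they are unknown.

For the last theorem, fix $K\ge1$, $L\ge1$ and $\gamma\in(0,1]$. Let $\mathcal N(K,L,\gamma)$ be the class of networks, of any size, in which every gene $i$ has the following properties.

1. The quantities $r_i,\lambda_i,k_i$ lie in $[1/L,L]$, and (2.2) holds with $C=L$.
2. The function $\kappa_i$ is $L$-Lipschitz. For the GDDMC, $\omega(\kappa_i)\le\gamma-1/L$.
3. Gene $i$ has at most $K$ regulators. For each regulator $j$, there are $y,y'\in[0,L]^{d-1}\cap\mathbb S^{d-1}$ that differ only in coordinate $j$ and satisfy $|\kappa_i(y)-\kappa_i(y')|\ge1/L$.

**Theorem 3.4.** There are a constant $C=C(K,L,\gamma)$ and an estimator with the following property. Let $d\ge2$ and $0<\delta<1$. Given $n\ge C\log(d/\delta)$ independent samples from a stationary distribution of a $d$-gene network in $\mathcal N(K,L,\gamma)$, the estimator returns the exact set of regulators of every gene with probability at least $1-\delta$.

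*Proof.* See Section 8.

## 4. Applications to pairs of genes

Two genes can be correlated because one regulates the other, because they have a common regulator, or because an indirect path joins them. Tail exponents respond only to direct regulation.

Let gene $i$ saturate and put $M=\sup\kappa_i$. We call $j$ a *visible* regulator of $i$ if
$$\sup\{\kappa_i(y):y_j\in B\}<M$$
for some nonempty open $B\subset\mathbb S$. A visible regulator is a regulator. The converse holds, for example, when $\kappa_i$ is a sum or a product of bounded positive functions of single variables. Define
$$\beta_{ij}(B)=\limsup_{\theta\uparrow\lambda_i}\frac{\log\mathbb E[\mathbf e_\theta(X_i);\,X_j\in B]}{\log\big(1/(\lambda_i-\theta)\big)} .$$
This depends only on the law of $(X_i,X_j)$, since $\lambda_i$ does by Lemma 6.1(d).

**Proposition 4.1.** We have $\beta_{ij}(\mathbb S)=M$. Gene $j$ is a visible regulator of $i$ if and only if $\beta_{ij}(B)<\beta_{ij}(\mathbb S)$ for some nonempty open $B$.

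*Proof.* We use the notation of Section 6. By Theorem 3.1,
$$\beta_{ij}(B)\ge\sup\{\kappa_i(y):y_j\in B\}.$$
Identity (6.1) with $\varphi=1$, together with (2.2), gives $\frac d{dt}\langle1\rangle_t\le(M+\eta)\langle1\rangle_t+C_\eta$ for every $\eta>0$. Hence $\beta_{ij}(\mathbb S)=M$, and $\beta_{ij}(B)=M$ for all $B$ if $j$ is not visible.

Now suppose that $M'=\sup\{\kappa_i(y):y_j\in B\}<M$. Apply (6.2) to a function $0\le\varphi\le1$ of $y_j$ alone that has compact support in $B$ and equals one near some point. For large $t$,
$$w'\le(M'+\eta)w+C+Ce^{-t}\langle1\rangle_t .$$
Thus a neighborhood $B'$ of that point satisfies $\beta_{ij}(B')\le\max(M',M-1)<M$. ∎

A snapshot cannot determine the unit of time. It cannot determine $r_j/r_i$ either if the two genes are unregulated and regulate nothing. A visible regulation does fix this ratio.

**Corollary 4.2.** In Theorem 3.3, $r_j/r_i=r_j'/r_i'$ whenever $j$ is a visible regulator of $i$. If the visible regulations connect all genes, ignoring direction, then the two generators are proportional.

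*Proof.* We know that $k=k'$ and $\lambda=\lambda'$. By Lemma 6.1(c), we may test both networks with $\mathbf e_\theta(x_i)\varphi(x_j)$. This gives $r_iA+r_jA'=0$ and $r_i'A+r_j'A'=0$ for the same two numbers $A$ and $A'$, where
$$A'=\mathbb E\big[\mathbf e_\theta(X_i)\,(D_j\varphi+k_jJ_j\varphi)\big].$$
If the ratios differ, then $A'=0$ for all $\varphi\in\mathcal D$. The law of $X_j$ tilted by $\mathbf e_\theta(X_i)$ is then stationary for a one-gene network whose rate, a conditional mean of $k_j$, lies in $[k_-,k_+]$.

By Lemma 8.1, this tilted law gives each nonempty open set a mass bounded below uniformly in $\theta$. Hence $\beta_{ij}(B)=\beta_{ij}(\mathbb S)$ for all such $B$, which contradicts Proposition 4.1. ∎

## 5. Applications to network reconstruction

Theorem 3.3 applies to logistic rates without self-loops and with a positive basal level. It also applies to the Hill-type rates of [3, Section 5] without self-loops, after adding any positive leak. In both cases each rate may be multiplied by a positive Hill-type autoregulatory factor with a positive limit at infinity.

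The theorem is also unaffected by the usual sampling noise. Suppose that we observe conditionally independent counts that are Poisson with means $\xi_jX_j$, or binomial with parameters $(X_j,\xi_j)$, where the efficiencies $\xi_j>0$ are known. The generating function of the counts then determines the law of $X$.

Although the proof uses tails, an estimator does not have to. Consider the PDMP with known $r_i,\lambda_i$ and with
$$k_i(x)=\sum_l z_{il}\,g_{il}(x_{-i}),$$
where for each $i$ the $g_{il}$ are given, linearly independent, bounded continuous functions. Let $N$ be the total number of unknown coefficients $z_{il}$. As in [16], we turn stationarity into moment conditions. Taking $f=e^{-s\cdot x}$ with $s\in(0,\infty)^d$ in (2.1) gives
$$\sum_{i,l}z_{il}\,\frac{r_is_i}{\lambda_i+s_i}\,\mathbb E\big[g_{il}(X_{-i})e^{-s\cdot X}\big]=\sum_ir_is_i\,\mathbb E\big[X_ie^{-s\cdot X}\big]. \tag{5.1}$$

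**Proposition 5.1.** For Lebesgue-almost every choice of $N$ points $s$, the $N$ equations (5.1) form an invertible linear system for $z$. Replacing the expectations by averages over $n$ independent cells gives an estimator with error $O_{\mathbb P}(n^{-1/2})$.

*Proof.* Suppose that the $N$ coefficient functions of $s$ on the left of (5.1) are linearly dependent. Then there are $h_i\in\operatorname{span}\{g_{il}\}$, not all zero, such that
$$\sum_ir_i\int h_iJ_if\,d\pi=0$$
for all $f=e^{-s\cdot x}$. The left side is the integral of $f$ against a finite signed measure, so it vanishes for all bounded $f$. Then $\pi$ is also stationary for the rates $k_i+\eta h_i$ with $\eta$ small, contrary to Theorem 3.3.

The determinant of the system is therefore a nonzero analytic function of the $N$ points, and it vanishes only on a null set. The error bound follows from the central limit theorem. ∎

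The next example shows that Theorem 3.3 fails if autoregulation is unrestricted.

**Example 5.2.** Take the PDMP with $d=2$, $r_j=\lambda_j=1$ and constant rates $k_j=a$. Its stationary density $p$ is a product of gamma densities. For a nonzero $g\in C_c^\infty((0,\infty)^2)$ and small $\eta>0$, put
$$k_1'=a+\eta\,\frac{(1+\partial_1)\partial_2g}{p},\qquad k_2'=a-\eta\,\frac{(1+\partial_2)\partial_1g}{p}.$$
Since $(1-\partial_j)J_jf=\partial_jf$, integration by parts gives
$$\int(\mathcal A'-\mathcal A)f\;p\,dx=\eta\int(\partial_2g\,\partial_1f-\partial_1g\,\partial_2f)\,dx=0 .$$
So the new network, in which each rate depends on both genes, has the same stationary density as two independent genes. The saturated rates $\kappa_i$ are unchanged, as Theorem 3.2 requires.

## 6. Proof of Theorem 3.1

We begin with some properties of stationary distributions.

**Lemma 6.1.** Let $\pi$ be a stationary distribution of a network.

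(a) Its marginal on a set $T$ of genes is stationary for the network on $T$ with the same $r_j,\lambda_j$ and with rates $\mathbb E[k_j(X)\mid X_T]$. If $i\in T$ satisfies (2.2) and its regulators lie in $T$, then (2.2) persists with the same $\kappa_i$, $C$ and $\gamma$.

(b) The support of $\pi$ is $\mathbb S^d$.

(c) For $0<\theta<\lambda_i$, the moment $\mathbb E[(1+X_i)\mathbf e_\theta(X_i)]$ is bounded by a constant that depends only on $(\theta,\lambda_i,k_+)$, locally uniformly. Moreover, (2.1) holds for $f=\mathbf e_\theta(x_i)\varphi(x_{-i})$ with $\varphi\in\mathcal D$.

(d) We have $\lambda_i=\sup\{\theta>0:\mathbb E\,\mathbf e_\theta(X_i)<\infty\}$.

*Proof.* (a) If $f$ depends only on $x_T$, then so do $D_jf$ and $J_jf$, and they vanish for $j\notin T$. Now take conditional expectations in (2.1) and (2.2).

(b) For the GDDMC this follows from the balance equations and irreducibility. For the PDMP, let $0\le f\in C_c^1$ and put $f_u(x)=f(x_1e^{-r_1u},\dots,x_de^{-r_du})$. By (2.1),
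$$\frac d{du}\pi(f_u)=-\sum_jr_j\,\pi(k_jJ_jf_u)\le C\pi(f_u).$$
If $\pi(f)=0$, then $\pi(f_u)=0$ for all $u\ge0$. The derivative at $u=0$ then shows that the nonnegative function $f+J_jf$ has integral zero for each $j$. So the support is invariant under decay and under bursts. It therefore contains $0$, and hence every point.

(c) By (2.3), $r_i^{-1}\mathcal A\mathbf e_\theta\le C-c(1+x_i)\mathbf e_\theta$ for some $c,C>0$. Let $G_R$ be smooth, concave and nondecreasing, equal to the identity on $[0,R]$ and constant on $[2R,\infty)$. Then $G_R(\mathbf e_\theta)\in\mathcal D$, and concavity gives $\mathcal AG_R(\mathbf e_\theta)\le G_R'(\mathbf e_\theta)\mathcal A\mathbf e_\theta$. Integrating, we obtain
$$c\,\mathbb E[(1+X_i)\mathbf e_\theta(X_i);\ \mathbf e_\theta(X_i)\le R]\le C .$$
Letting $R\to\infty$ gives the moment bound. The second claim follows by dominated convergence from (2.1) for $G_R(\mathbf e_\theta)\varphi$.

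(d) By (c) and (2.3), $\partial_\theta\log\mathbb E\,\mathbf e_\theta(X_i)\ge k_-/(\lambda_i-\theta)$. So this expectation is finite for $\theta<\lambda_i$ and diverges as $\theta\uparrow\lambda_i$. ∎

Fix a saturating gene $i$, and drop the index $i$ from $k_i,\kappa_i,\alpha_i,\lambda_i$. Label the other genes $1,\dots,m$, write $Y=X_{-i}$, and put $\rho_j=r_j/r_i$. For $t>0$ define
$$\theta(t)=\lambda(1-e^{-t}),\qquad\varepsilon(t)=\frac1{e^t-1},\qquad\langle F\rangle_t=\mathbb E\big[\mathbf e_{\theta(t)}(X_i)F(X)\big].$$
For $B\subset\mathbb S^m$, let $\nu_t(B)=\langle\mathbf 1_{\{Y\in B\}}\rangle_t$. Lemma 6.1(c) and (2.3) give, for $\varphi=\varphi(y)\in\mathcal D$, the basic identity
$$\frac d{dt}\langle\varphi\rangle_t=\langle k\varphi\rangle_t+\varepsilon(t)\sum_{j=1}^m\rho_j\,\langle D_j\varphi+k_jJ_j\varphi\rangle_t . \tag{6.1}$$
In the time variable $t$, the other genes are slowed down by the factor $\varepsilon(t)\sim e^{-t}$.

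For the PDMP we remove the drift by moving the test function. Put $\sigma(t)=\int_t^\infty\varepsilon$, which tends to zero, and define
$$\varphi_t(y)=\varphi\big(y_1e^{-\rho_1\sigma(t)},\dots,y_me^{-\rho_m\sigma(t)}\big),\qquad\mathcal G=\sum_j\rho_jk_jJ_j .$$
For the GDDMC, put $\varphi_t=\varphi$ and $\mathcal G=\sum_j\rho_j(D_j+k_jJ_j)$. In both models, $w(t)=\langle\varphi_t\rangle_t$ satisfies
$$w'=\langle k\varphi_t\rangle_t+\varepsilon(t)\langle\mathcal G\varphi_t\rangle_t . \tag{6.2}$$

By the *upper* and *lower rate* of a nonnegative function $u(t)$ we mean the upper and lower limit of $t^{-1}\log u(t)$. Let $a^+(y)$ and $a^-(y)$ be the infima, over neighborhoods $N$ of $y$, of the upper and lower rate of $\nu_t(N)$. By a finite covering argument, the upper rate of $\nu_t(Q)$ is at most $\sup_Qa^+$ for compact $Q$. Identity (6.1) with $\varphi=1$ shows that $a^+\le k_+$.

Let $P(y)=\{y':\ell(y',y)\le1\}$. This set is compact.

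**Lemma 6.2.** For all $y\in\mathbb S^m$ and $y'\in P(y)$,
$$a^+(y)\le\max\Big\{\kappa(y),\ \sup_{P(y)}a^+-1\Big\},\qquad a^-(y)\ge\max\{\kappa(y),\ a^-(y')-1\}.$$

*Proof.* Fix $\eta>0$ and a small neighborhood $N$ of $y$ on which $|\kappa-\kappa(y)|\le\eta$. For the GDDMC take $N=\{y\}$. Choose $0\le\varphi\le1$ with compact support in $N$ and equal to one near $y$. For large $t$, the function $\varphi_t$ is supported in $N$ and equals one on a fixed neighborhood $N_0$ of $y$. Thus
$$\nu_t(N_0)\le w(t)\le\nu_t(N).$$
By (2.2), there is $R$ such that $|k-\kappa|\le\eta$ for $x_i>R$. Since $\mathbf e_\theta\le e^{\lambda R}$ on $[0,R]$,
$$|\langle k\varphi_t\rangle_t-\kappa(y)w|\le2\eta w+C. \tag{6.3}$$

*Upper bound.* Let $N^+$ be the set of points from which $N$ can be reached by at most one jump. Then $\mathcal G\varphi_t\le C\mathbf 1_{N^+}$, so (6.2) and (6.3) give
$$w'\le(\kappa(y)+2\eta)w+C+Ce^{-t}\nu_t(N^+).$$
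As $N$ shrinks, $N^+$ is eventually contained in any given neighborhood of $P(y)$. For small $N$, the upper rate of $\nu_t(N^+)$ is therefore at most $\sup_{P(y)}a^++\eta$. Gronwall's inequality, followed by $\eta\to0$, proves the first claim.

*Lower bound.* We may assume that $y'\ne y$. There is a neighborhood $N'$ of $y'$ from which one jump lands in $N_0$ at a rate bounded below. Hence $\mathcal G\varphi_t\ge-C\varphi_t+c\mathbf 1_{N'}$ for large $t$, and
$$w'\ge\langle k\varphi_t\rangle_t-C\varepsilon w+c\,\varepsilon\,\nu_t(N'). \tag{6.4}$$
By Lemma 6.1(b), $w>0$. Since $k\ge k_-$, it follows from (6.4) that $w'\ge k_-w/2$ for large $t$. So $w\to\infty$.

The constant in (6.3) is then negligible compared with $w$, and $w'\ge(\kappa(y)-3\eta)w$ for large $t$. This proves $a^-(y)\ge\kappa(y)$.

Inequality (6.4) also gives $w'\ge ce^{-t}\nu_t(N')$ for large $t$. Integrating over $[t-1,t]$ shows that the lower rate of $w$ is at least $a^-(y')-1$. ∎

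*Proof of Theorem 3.1.* For the PDMP, $\alpha(y)$ is the maximum over $I\subset\{1,\dots,m\}$ of
$$\max\{\kappa(y'):\ y'_j\in[0,y_j]\text{ for }j\in I,\ \ y'_j=y_j\text{ for }j\notin I\}-|I| .$$
So $\alpha$ is continuous.

Iterating the first inequality of Lemma 6.2 $n$ times gives $a^+(y)\le\max\{\alpha(y),k_+-n\}$. Hence $a^+\le\alpha$. If $\ell(y',y)=n<\infty$, there is a chain of $n$ jumps from $y'$ to $y$, and the second inequality gives $a^-(y)\ge\kappa(y')-n$. Hence $a^-\ge\alpha$, and so
$$a^+=a^-=\alpha. \tag{6.5}$$
For a bounded open set $B$, the lower rate of $\nu_t(B)$ is thus at least $\sup_B\alpha$. The upper rate is at most $\max_{\overline B}\alpha=\sup_B\alpha$. Since $t=\log(\lambda/(\lambda-\theta))$, this is the theorem. ∎

## 7. Proof of Theorems 3.2 and 3.3

We keep the notation of Section 6. The first lemma controls the error caused by autoregulation.

**Lemma 7.1.** Let $Q\subset\mathbb S^m$ be compact and $A=\max_Q\alpha$. The upper rate of $\langle(1+x_i)^{-\gamma}\mathbf 1_Q\rangle_t$ is at most $\max(A-\gamma,0)$.

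*Proof.* If $1\le n\le t$ and $1+u\le e^n$, then $\mathbf e_{\theta(t)}(u)\le e^\lambda\mathbf e_{\theta(n)}(u)$, because $\theta(t)-\theta(n)\le\lambda e^{-n}$. Split the expectation according to the integer $n$ with $e^{n-1}\le1+X_i<e^n$. This gives
$$\langle(1+x_i)^{-\gamma}\mathbf 1_Q\rangle_t\le C\sum_{1\le n\le t}e^{-\gamma n}\nu_n(Q)+Ce^{-\gamma t}\nu_t(Q).$$
By (6.5), the upper rate of $\nu_t(Q)$ is at most $A$. ∎

**Lemma 7.2.** For the GDDMC, $\omega(\alpha)\le\omega(\kappa)$.

*Proof.* Let $|y-\tilde y|_\infty\le1$. Given $y'$, put $\tilde y'=(y'+\tilde y-y)^+$, with the positive part taken in each coordinate. Then $|\tilde y'-y'|_\infty\le1$, and a coordinatewise check gives $\ell(\tilde y',\tilde y)\le\ell(y',y)$. So $\alpha(\tilde y)\ge\alpha(y)-\omega(\kappa)$ by (3.1). ∎

The next lemma is the key step. The operator $J_j$ is nonlocal, so in general the last term of (6.1) involves distant states, whose tilted mass may be much larger. We construct test functions for which it does not. For a single gene, the underlying fact is the classical reduction of exponential bursts to a differential equation [2].

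**Lemma 7.3.** Let $g$ be a continuous function on $\mathbb S^m$ that is not identically zero, and let $y^*$ minimize $\sum_jy_j$ over its support. Put
$$Q=\{y\in\mathbb S^m:|y-y^*|_\infty\le2h\},$$
where $h=1/2$ for the GDDMC and $h>0$ is any sufficiently small number for the PDMP. Then there are $\varphi\in\mathcal D$ and $\bar y\in Q$, with $\bar y=y^*$ for the GDDMC, such that

(i) $\varphi$, $D_j\varphi$ and $J_j\varphi$ vanish outside $Q$ for every $j$;

(ii) $g\varphi$ does not change sign and is nonzero at $\bar y$.

*Proof.* Let $I=\{j:y_j^*>0\}$. In both models we take $\varphi(y)=\prod_j\varphi_j(y_j)$.

For the GDDMC, put
$$\varphi_j(u)=p_j^{-u}\big[\mathbf 1_{\{u=y_j^*\}}-\mathbf 1_{\{u=y_j^*-1\}}\big],\qquad u\in\mathbb N .$$
Then
$$(\varphi_j+J_j\varphi_j)(u)=(1-p_j)\,p_j^{-u}\sum_{v\ge u}\varphi_j(v)p_j^v,$$
which vanishes unless $u=y_j^*$. Also $D_j\varphi_j(u)=0$ unless $|u-y_j^*|\le1$. This proves (i). Every point of the support of $\varphi$ other than $y^*$ has a smaller coordinate sum, so $g$ vanishes there. This proves (ii).

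For the PDMP, assume that $2h<y_j^*$ for $j\in I$. Choose $\bar y$ with $g(\bar y)\ne0$ and $|\bar y-y^*|_\infty<h/(4m)$. Choose $0<\zeta<h/(4m)$ so that $g$ has constant sign on $\{|y-\bar y|_\infty\le\zeta\}$. Let $\psi\ge0$ be smooth and supported in $(-\zeta,\zeta)$, with $\psi(0)>0$. Put
$$\varphi_j(u)=e^{\lambda_ju}\big[\psi(u-\bar y_j)-\mathbf 1_{\{j\in I\}}\,\psi(u-\bar y_j+h)\big].$$
We have
$$(\varphi_j+J_j\varphi_j)(u)=\lambda_je^{\lambda_ju}\int_u^\infty\varphi_j(v)e^{-\lambda_jv}\,dv .$$
This vanishes when $u$ lies above the support of $\varphi_j$. For $j\in I$ it also vanishes when $u$ lies below the support, because the two bumps cancel. For $j\notin I$, the interval $[0,\bar y_j+\zeta]$ is contained in the $j$th side of $Q$. This proves (i).

Now expand the product that defines $\varphi$. Each term containing a shifted bump is supported where
$$\sum_jy_j<\sum_jy_j^*+\frac h2-h ,$$
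and $g$ vanishes there. Hence $g\varphi=g\prod_je^{\lambda_jy_j}\psi(y_j-\bar y_j)$, which proves (ii). ∎

*Proof of Theorem 3.2.* By Lemma 6.1(a), we may assume that both networks consist of the genes in $T$ and have the same stationary distribution. By Lemma 6.1(d), $\lambda_j=\lambda_j'$ for all $j\in T$. So the operators $D_j,J_j$ and the brackets $\langle\cdot\rangle_t$ are the same for both networks. For the GDDMC, label the networks so that $\omega(\kappa)<\gamma$. Let $\alpha$ be defined from $\kappa$.

If $T=\{i\}$, Theorem 3.1 gives $\kappa=\kappa'$ directly. Otherwise, suppose that $g=\kappa-\kappa'$ is not identically zero, and take $Q,\varphi,\bar y$ from Lemma 7.3. With $A=\max_Q\alpha$, we can arrange that
$$A-\gamma<\alpha(\bar y). \tag{7.1}$$
For the PDMP this holds for small $h$, because $\alpha$ is continuous. For the GDDMC it follows from Lemma 7.2.

Write (6.1) for both networks and subtract. The left sides cancel, and we obtain
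$$\langle(k-k')\varphi\rangle_t=-\varepsilon(t)\sum_j\big\langle(\rho_j-\rho_j')D_j\varphi+(\rho_jk_j-\rho_j'k_j')J_j\varphi\big\rangle_t .$$
By Lemma 7.3(i) and (2.2), for large $t$,
$$|\langle g\varphi\rangle_t|\le Ce^{-t}\nu_t(Q)+C\langle(1+x_i)^{-\gamma}\mathbf 1_Q\rangle_t .$$
Since $\gamma\le1$, Lemma 7.1 and (6.5) show that the right side has upper rate at most $\max(A-\gamma,0)$.

On the other hand, Lemma 7.3(ii) gives $|\langle g\varphi\rangle_t|\ge c\,\nu_t(N)$ for some neighborhood $N$ of $\bar y$. By (6.5), the left side therefore has lower rate at least $\alpha(\bar y)$. But $\alpha(\bar y)\ge k_->0$, and $\alpha(\bar y)>A-\gamma$ by (7.1). This contradiction proves that $\kappa=\kappa'$. ∎

*Proof of Theorem 3.3.* Apply Theorem 3.2 with $T=\{1,\dots,d\}$. It gives $\lambda_i=\lambda_i'$ and $\Psi_i(b_i)=\Psi_i(b_i')$, so $b_i=b_i'$.

Identity (6.1) with $\varphi=1$, written for both networks, gives
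$$\mathbb E\big[(k_i-k_i')(X)\,\mathbf e_\theta(X_i)\big]=0,\qquad0<\theta<\lambda_i .$$
By uniqueness of Laplace transforms, $\mathbb E[(k_i-k_i')(X)\mid X_i]=0$ almost surely. Since $b_i=b_i'$ and $\Psi_i$ is strictly increasing, $(k_i-k_i')(x)$ has the same sign as $a_i(x_i)-a_i'(x_i)$. Hence $a_i(X_i)=a_i'(X_i)$ almost surely. Continuity and Lemma 6.1(b) now give $a_i=a_i'$, and so $k_i=k_i'$. ∎

## 8. Proof of Theorem 3.4

The estimator compares low-dimensional marginals, as is done for Markov random fields in [17]. The required separation between these marginals comes from Theorem 3.2 and the following compactness property.

**Lemma 8.1.** Fix the number of genes and $L\ge1$. The set of stationary distributions of all networks with $r_j,\lambda_j,k_j\in[1/L,L]$ is weakly compact. Each nonempty open set has mass bounded below uniformly over this set.

Moreover, suppose that along a convergent sequence of such distributions, gene $i$ satisfies (2.2) with fixed $C$ and $\gamma$, and its saturated rates converge locally uniformly to $\kappa$. Then the limit is stationary for a network in which (2.2) holds with $C$, $\gamma$ and $\kappa$.

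*Proof.* Tightness follows from Lemma 6.1(c). Given a sequence $\pi^n$, pass to a subsequence along which $r_j^n$ and $\lambda_j^n$ converge, $\pi^n\Rightarrow\pi$, and the measures $k_j^n\pi^n$ converge weakly. Their limits lie between $\pi/L$ and $L\pi$, so they have the form $k_j\pi$ with $k_j\in[1/L,L]$.

For compactly supported $f\in\mathcal D$, the functions $D_jf$ and $J_jf$ are bounded and continuous, and $J_j^nf\to J_jf$ uniformly. So (2.1) passes to the limit.

The bound (2.2) is a pair of inequalities between $k_i^n\pi^n$ and continuous multiples of $\pi^n$. It also passes to the limit, after changing $k_i$ on a null set.

Finally, the mass of an open set is a lower semicontinuous function of $\pi$, and it is positive by Lemma 6.1(b). It is therefore bounded below on a compact set of stationary distributions. ∎

*Proof of Theorem 3.4.* Fix a gene $i$, and let $S\subset T\subset\{1,\dots,d\}\setminus\{i\}$ with $|S|\le K$ and $|T|\le2K$. Let $\mathcal P(S,T)$ be the set of stationary distributions of networks on $\{i\}\cup T$ such that

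- all $r_j,\lambda_j,k_j$ lie in $[1/L,L]$, and
- gene $i$ has properties 1–3 of Section 3, with regulator set exactly $S$.

By Lemma 8.1 and the Arzelà–Ascoli theorem, $\mathcal P(S,T)$ is compact. Here property 3 ensures that no regulator disappears in a limit. By Theorem 3.2, $\mathcal P(S,T)$ and $\mathcal P(S',T)$ are disjoint when $S\ne S'$.

Up to relabeling, the number of triples $(S,S',T)$ is bounded in terms of $K$. Hence any two such sets are at distance at least some $\Delta=\Delta(K,L,\gamma)>0$ in the bounded Lipschitz metric.

The estimator accepts $S$ for gene $i$ if, for every $T\supset S$ with $|T|\le2K$, the empirical marginal on $\{i\}\cup T$ is at distance less than $\Delta/2$ from $\mathcal P(S,T)$.

Let $\mathcal E$ be the event that every empirical marginal on at most $2K+1$ genes is at distance less than $\Delta/2$ from the true marginal. On $\mathcal E$, the true regulator set $S_i$ is accepted, by Lemma 6.1(a). Any other $S$ is rejected, as one sees by taking $T=S\cup S_i$. So the estimator is correct for all genes on $\mathcal E$.

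It remains to bound the probability of $\mathcal E$. The true marginals are uniformly tight, by Lemmas 6.1(a) and 8.1. We can therefore partition each $\mathbb S^q$, $q\le2K+1$, into finitely many sets of small diameter and one set of uniformly small mass. The partition depends only on $K,L,\gamma$. There is $\eta=\eta(K,L,\gamma)>0$ such that $\mathcal E$ occurs whenever, in each of these marginals, all empirical frequencies of the sets of the partition are within $\eta$ of their probabilities.

Hoeffding's inequality and a union bound give
$$\mathbb P(\mathcal E^c)\le C'd^{2K+1}e^{-2n\eta^2},$$
with $C'=C'(K,L,\gamma)$. This is at most $\delta$ when $n\ge C\log(d/\delta)$ for a suitable $C=C(K,L,\gamma)$. ∎
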